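# Improving gravitational wave search sensitivity for every source population with SORT: Signal-preserving Ordering against Random Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a re-ranking step called SORT for gravitational wave searches that use the data surrounding a candidate. Current methods, such as TIER and WaveletNet, add an environment score to the pipeline statistic, whether or not the trigger in a given detector resembles a glitch. SORT compares the candidate's environment with those at random times and redistributes the existing scores among them. We prove that this leaves the distribution of the statistic unchanged for every source population. When environments are ordered by their conditional noise rate, the background can only fall, at every threshold. The sensitive volume-time is then at least that of the input method for all populations at once, and the improvement can be measured from timeslides without injections. For a mixture of Gaussian noise and glitches, we obtain the ordering in closed form from an already trained classifier and show that the improvement is generically strict. We also quantify the gain of the corresponding likelihood ratio. In a solvable model with $D$ detectors, it exceeds the $D$-th power of the gain of any additive environment score, so that 20% becomes more than 44% for two detectors. Our results are analytic and have not been tested on detector data.

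## I. Introduction

Searches for high-mass binary black holes are limited by non-Gaussian noise transients, or glitches. These mergers spend only a few cycles in band, which makes them hard to distinguish from glitches by shape. However, glitches tend to occur during disturbed periods, while signals arrive regardless of the state of the instrument. The surroundings of a candidate therefore help to identify it.

Several methods exploit this fact. TIER [1] trains a classifier on summaries of roughly ten seconds of surrounding strain, and raises the sensitive volume-time ($VT$) of the IAS-HM search by up to about 20%. Its successor WaveletNet [2] learns wavelet features from the strain and reports a comparable gain, up to about 15%. Auxiliary-channel information has been added to PyCBC [3] and GstLAL [4] in a similar way. In each case the statistic is *modular*: within a group of templates, an environment term is added to the pipeline score.

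Modularity has a cost. Suppose that a background event pairs a glitch in Hanford with a Gaussian fluctuation in Livingston. Only the Hanford environment is informative, but a modular statistic weights both. The classifier is also diluted, because its training set contains both kinds of trigger. The authors of Ref. [1] left conditioning on the local data to future work.

Passing to the conditional likelihood ratio does not fully settle the matter. It is optimal for one assumed population, and only if the pipeline score is itself an exact likelihood ratio. It could lose sensitivity to other sources, and finding out requires injections.

We propose a method, SORT, that avoids these problems. It accepts any existing statistic and returns one with exactly the same response to signals. Under a simple ordering condition, the new statistic has no more background at any threshold.

We describe SORT and prove these properties in Section II. We construct its inputs in Section III and calculate the size of the gain in Section IV. We discuss limitations and earlier work in Section V, and conclude in Section VI.

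## II. Including environmental information at fixed signal response

We write $x$ for the local data of a candidate and $e=(e_1,\dots,e_D)$ for its environment in $D$ detectors. The list of candidates is fixed, and only their ranking changes. With $\Lambda(x)=\ln\mathcal L_{\rm pipeline}$, the statistic of Refs. [1,2] is

$$
R_{\rm TIER}=\Lambda(x)+\sum_{i=1}^D\ln w_i,\qquad w_i=\frac{p_i^{\rm ext}}{1-p_i^{\rm ext}},\tag{1}
$$

where $p_i^{\rm ext}$ is the classifier output. In this section, $R(x,e)$ can be any real-valued statistic.

Our assumption about signals is the one used to build the training set of Ref. [1].

**Assumption 1.** Given $x$, the environment of a signal is distributed as the environment of a random time, whatever the source.

We call this distribution $P_0$ and denote averages over it by $\mathbb E$. The local sensitivity affects the signal rate, so we count it as part of $x$ and draw random times at matching sensitivity. The resulting dependence of $P_0$ on $x$ is harmless, since the arguments of this section are made at fixed $x$.

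Noise candidates occur at a rate $\nu(dx)$, and their environments have distribution $r(x,e)P_0(de)$, with $\mathbb E\,r=1$. This defines the relative noise rate $r$. (Environments that occur only around noise can be vetoed at no cost, and we take this to have been done.) A source population $\theta$ enters through a measure $\sigma_\theta(dx)$, the volume-time that produces local data $x$. At threshold $\tau$, the false-alarm rate (FAR) and sensitive volume-time are

$$
F_R(\tau)=\int\nu(dx)\,\mathbb E\big[r\,\mathbf 1\{R>\tau\}\big],\qquad
V_R^\theta(\tau)=\int\sigma_\theta(dx)\,\mathbb E\big[\mathbf 1\{R>\tau\}\big].\tag{2}
$$

We consider thresholds at which $F_R$ is finite. The $VT$ at FAR $\alpha$ is $V_R^\theta$ at the smallest $\tau$ with $F_R(\tau)\le\alpha$.

### A. The SORT algorithm

Let $q(x,e)$ be an *ordering score*, with larger values indicating noise. For each candidate, we do the following.

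1. Set $e^0=e$, and draw $M\ge1$ independent reference environments $e^1,\dots,e^M$ from $P_0$.
2. Keeping $x$ fixed, compute $R_j=R(x,e^j)$ and $q_j=q(x,e^j)$ for $j=0,\dots,M$.
3. Order the environments by increasing $q_j$. Break ties by decreasing $R_j$, and then at random.
4. If $e^0$ is in position $k$, assign the candidate the $k$-th largest of $R_0,\dots,R_M$. Call this value $R^\uparrow$.

The choice $q=-R$ returns $R$ itself. We call $q$ *safe* if it is right whenever it overrules $R$:

$$
q(x,e)<q(x,e')\ \text{ and }\ R(x,e)<R(x,e')\quad\Longrightarrow\quad r(x,e)\le r(x,e').\tag{3}
$$

The score $q=r$ is safe. So is the partial correction $q=\gamma\ln r-(1-\gamma)R$ for $0<\gamma\le1$ and $r>0$, because the two premises then give $\gamma\ln[r(x,e')/r(x,e)]>0$.

### B. Effect on signals and background

**Result 1.** Under Assumption 1, the following hold for any $R$ and any $M\ge1$.

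(a) For any $q$, we have $V^\theta_{R^\uparrow}(\tau)=V^\theta_R(\tau)$ for all $\theta$ and $\tau$.

(b) For safe $q$, we have $F_{R^\uparrow}(\tau)\le F_R(\tau)$ for all $\tau$. Hence $R^\uparrow$ has at least the $VT$ of $R$, at every FAR and for every population.

(c) For $q=r$, and with $e,e'$ drawn independently from $P_0$,

$$
F_R(\tau)-F_{R^\uparrow}(\tau)\ \ge\ \int\nu(dx)\,\mathbb E\Big[\mathbf 1\{R(x,e)>\tau\ge R(x,e')\}\,\big(r(x,e)-r(x,e')\big)_+\Big],\tag{4}
$$

with equality for $M=1$. The rate $F_{R^\uparrow}$ is nonincreasing in $M$. As $M\to\infty$, it converges to the lowest FAR of any statistic that accepts signals with the same probability as $R$ at every $x$.

To prove (a) and (b), fix $x$ and $\tau$. Let $R_j^\uparrow$ be the value that step 4 would give to environment $j$, and define

$$
A=\{j:R_j>\tau\},\qquad A^\uparrow=\{j:R^\uparrow_j>\tau\}.
$$

The algorithm only permutes the values, so $|A^\uparrow|=|A|$. The set $A^\uparrow$ consists of the first $|A|$ environments in the ordering.

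For a signal, all $M+1$ environments are independent draws from $P_0$, and the algorithm treats them symmetrically. Therefore

$$
P(0\in A^\uparrow)=\frac{\mathbb E|A^\uparrow|}{M+1}=\frac{\mathbb E|A|}{M+1}=P(0\in A).
$$

Integrating over $\sigma_\theta$ gives (a).

For noise, the joint distribution acquires the factor $r_0$, where $r_j=r(x,e^j)$. The same symmetry gives

$$
P_{\rm noise}(0\in A^\uparrow)=\mathbb E\big[r_0\,\mathbf 1\{0\in A^\uparrow\}\big]=\frac1{M+1}\,\mathbb E\sum_{j\in A^\uparrow}r_j,\tag{5}
$$

and likewise for $A$. Take $j\in A^\uparrow\setminus A$ and $l\in A\setminus A^\uparrow$. Then $R_j\le\tau<R_l$, and $j$ precedes $l$ in the ordering. A tie in $q$ would have placed $l$ first, so $q_j<q_l$, and Eq. (3) gives $r_j\le r_l$. The two set differences have equal size, so $\sum_{A^\uparrow}r_j\le\sum_Ar_j$. Integrating over $\nu$ gives (b). We prove (c) in Appendix A.

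Whenever the background falls strictly and $F_{R^\uparrow}$ is continuous, the threshold can be lowered. Every population with signals in the newly accepted range then gains volume.

Errors in $r$ have a controlled effect. If $e^{-\eta}\le q/r\le e^{\eta}$, the FAR is at most $e^{2\eta}$ times its value for $q=r$. This follows from Eq. (5), because $A^\uparrow$ minimizes $\sum q_j$ among sets of its size.

## III. Inputs to the method

The simulated times used to train TIER supply reference environments. Once their classifier scores are stored, SORT costs $O(M)$ operations per candidate. It remains to choose $q$.

### A. Ordering score from a trained classifier

We use the following noise model.

**Assumption 2.** The detectors are independent, and $P_0=\prod_iP_{0,i}$ does not depend on $x$. A noise trigger in detector $i$ is a glitch with probability $f_i(x)$, and is otherwise a Gaussian fluctuation. Its environment has distribution $g_i(e_i)P_{0,i}(de_i)$ in the first case, with $g_i>0$, and $P_{0,i}$ in the second.

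If the sensitivity varies, this assumption can be applied within sensitivity bins. The probability $f_i$ equals $1-n_{\rm Gauss}/n_{\rm obs}$, where the $n$'s are the Gaussian and observed trigger densities at the given local data. Pipelines that use empirical rank functions [5] already compare these two distributions. Assumption 2 gives

$$
r=\prod_i\big[1-f_i+f_i\,g_i(e_i)\big].\tag{6}
$$

The classifier is trained against a pool of background triggers selected by their local data. Let $\bar f_i\in(0,1)$ be the mean of $f_i$ in that pool. The odds of a calibrated classifier with balanced classes are then

$$
w_i=\frac1{1-\bar f_i+\bar f_i\,g_i}.\tag{7}
$$

If the classifier discards information, Eq. (7) still holds with $e_i$ taken to be its output. Eliminating $g_i$, we find

$$
\boxed{\ r=\prod_i\Big[1+\lambda_i\Big(\frac1{w_i}-1\Big)\Big],\qquad\lambda_i=\frac{f_i(x)}{\bar f_i}.\ }\tag{8}
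$$

No retraining is needed. Equation (1) corresponds to setting every $\lambda_i$ to one.

The improvement over Eq. (1) is generically strict. Suppose that $D\ge2$ and that $(w_1,\dots,w_D)$ has a positive density on an open box. Consider a value of $x$ for which the surface $R_{\rm TIER}=\tau$ passes through the box. We show in Appendix B that the integrand of Eq. (4) is positive unless the $\lambda_i$ are all zero or all one.

### B. Choosing the score on timeslides

Assumption 2 may be inaccurate in real data. Result 1(a) does not depend on it, so competing scores can be compared using only their backgrounds.

Fix $R$, $P_0$ and scores $q^{(0)}=-R,\ q^{(1)},\dots,q^{(J)}$. Consider $N$ timeslides of livetime $T$, including zero lag. For each score, find the smallest threshold that leaves at most $N\alpha T$ candidates in all slides together. Adopt the score with the lowest threshold, breaking ties by index.

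**Result 2.** Suppose that the noise distribution is invariant under cyclic relabeling of the slides, as in the usual timeslide method. Then the expected number of zero-lag false alarms in noise is at most $\alpha T$. Under Assumption 1, the $VT$ defined by ranking injections against this fixed background is at least that of $R$ for every population. No score is required to be safe.

For the first claim, the chosen score and threshold depend symmetrically on the slides. All slides therefore have the same expected count, and the total count is at most $N\alpha T$. For the second, the chosen threshold is no higher than that of $q^{(0)}$, and Result 1(a) applies.

The second claim follows the standard convention that an injection does not alter the background. A real signal contributes to the slides and could influence the choice of score. In practice, the list of scores should be short, or the choice made on held-out data.

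## IV. Results

We now calculate how much can be gained. Along with SORT, we consider the likelihood ratio

$$
R^*=\Lambda-\ln r,\tag{9}
$$

with $r$ from Eq. (8). It gives up the guarantee for all populations in exchange for optimality for one.

Throughout this section we use Assumptions 1 and 2 and a scaling model with two properties:

- The pipeline score is the log-likelihood ratio for a target population, $\sigma(dx)=e^{\Lambda}\nu(dx)$. Its background is exponential, $\nu\{\Lambda>\tau\}\propto e^{-(1+b)\tau}$ with $b>0$.
- The vector $f=(f_1,\dots,f_D)$ is independent of $\Lambda$ in the background.

It follows that $\sigma\{\Lambda>\tau\}\propto e^{-b\tau}$, so that $VT\propto\alpha^\kappa$ with $\kappa=b/(1+b)$. Signals and background have the same distribution of $f$, with mean $\bar f$. From here on, $\mathbb E$ also averages over $f$.

For $R=\Lambda+Y(f,e)$, Eq. (2) gives $V\propto e^{-b\tau}\,\mathbb E\,e^{bY}$ and $F\propto e^{-(1+b)\tau}\,\mathbb E[re^{(1+b)Y}]$. Eliminating $\tau$, we obtain the factor $G$ by which $VT$ exceeds that of the pipeline alone:

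$$
\ln G(Y)=\ln\mathbb E\,e^{bY}-\kappa\ln\mathbb E\big[re^{(1+b)Y}\big].\tag{10}
$$

For $R^*$, this becomes

$$
\ln G^*=(1-\kappa)\ln\mathbb E\,r^{-b}.\tag{11}
$$

Let $\langle\cdot\rangle$ be the average with weight proportional to $e^{bY}$, which is the average over signals detected by $R$. Setting $\xi=re^Y$ and subtracting Eq. (10) from Eq. (11), we find

$$
\ln\frac{G^*}{G(Y)}=(1-\kappa)\ln\langle\xi^{-b}\rangle+\kappa\ln\langle\xi\rangle\ \ge\ \kappa\big[\ln\langle\xi\rangle-\langle\ln\xi\rangle\big]\ \ge0.\tag{12}
$$

Both inequalities are Jensen's inequality.

### A. A lower bound on the gain over TIER

**Result 3.** For any number of detectors and any distributions of $f$ and $g_i$,

$$
\frac{G^*}{G_{\rm TIER}}\ \ge\ \exp\Big[\frac\kappa2\sum_i\Delta_i\,{\rm Var}(w_i)\Big],\qquad\Delta_i=\big(\mathbb E\,|\lambda_i-1|^{2/3}\big)^3,\tag{13}
$$

where the variance is over signals detected by TIER.

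The gain is thus strict as soon as one detector has both an informative classifier and a glitch probability that varies across the background.

For TIER, Eq. (8) gives $\xi=\prod_i\xi_i$ with $\xi_i=\lambda_i+(1-\lambda_i)w_i$. The weight $e^{bY}=\prod_iw_i^b$ factorizes, so $f,w_1,\dots,w_D$ remain independent under $\langle\cdot\rangle$, and the distribution of $f$ is unchanged. Define $m_i=\langle w_i\rangle$ and

$$
\phi_i(w)=-\mathbb E\ln\big[\lambda_i+(1-\lambda_i)w\big],\qquad 0<w<\frac1{1-\bar f_i}.
$$

Then $-\langle\ln\xi\rangle=\sum_i\langle\phi_i(w_i)\rangle$. Averaging first over the $w_i$ and then applying Jensen's inequality to $f$, we have

$$
\ln\langle\xi\rangle=\ln\mathbb E\prod_i\big[\lambda_i+(1-\lambda_i)m_i\big]\ \ge\ -\sum_i\phi_i(m_i).
$$

At fixed $w$, the quantity $\xi_i$ lies between $\lambda_i$ and $(1-f_i)/(1-\bar f_i)$, whose sum is at least one. It is bounded away from zero on compact subintervals of $w$, so we may differentiate under the average. Since $\mathbb E\lambda_i=1$, we have $\mathbb E\xi_i=1$ at every $w$. Hölder's inequality gives

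$$
\mathbb E|1-\lambda_i|^{2/3}\le\Big(\mathbb E\frac{(1-\lambda_i)^2}{\xi_i^2}\Big)^{1/3}\big(\mathbb E\,\xi_i\big)^{2/3}=\phi_i''(w)^{1/3}.
$$

Hence $\phi_i''\ge\Delta_i$, and Taylor's theorem gives $\langle\phi_i(w_i)\rangle-\phi_i(m_i)\ge\Delta_i{\rm Var}(w_i)/2$. Substituting in Eq. (12) proves Eq. (13).

### B. Comparison with all modular classifiers

One could hope to close this gap with a better classifier. However, if $Y$ depends only on $e$, we can replace $r$ in Eq. (10) by its average $\bar r(e)$ over $f$. Equation (12) then shows that the largest gain of any modular statistic is

$$
\ln G_{\rm mod}=(1-\kappa)\ln\mathbb E\,\bar r^{\,-b}.\tag{14}
$$

Taking $e$ to be all of the extended data, this ceiling applies to any architecture and any amount of training.

Consider first weak environmental dependence, $g_i=1+\epsilon h_i$, where $h_i$ is bounded with mean zero and variance $\chi_i^2>0$. Expanding Eqs. (11) and (14) gives

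$$
\ln G^*=\frac{b\epsilon^2}2\sum_i\mathbb E[f_i^2]\,\chi_i^2+O(\epsilon^3),\qquad
\ln G_{\rm mod}=\frac{b\epsilon^2}2\sum_i\bar f_i^{\,2}\chi_i^2+O(\epsilon^3).\tag{15}
$$

For identical detectors with confidently identified glitches ($f_i\in\{0,1\}$), the logarithmic gain is multiplied by $1/\bar f_i$.

We next define a *single-glitch background*, in which one detector, chosen uniformly, has $f_i=1$ and the others have $f_i=0$. This idealizes the example in the Introduction. For the relative glitch rate we take a gamma distribution, the standard model for overdispersed counts.

**Result 4.** Consider a single-glitch background with $D\ge2$. Let each $g_i$ be gamma distributed at random times, with mean one and shape $a>b$. Then

$$
G^*>G_{\rm mod}^{\,D}.\tag{16}
$$

Here $r$ is one of the $g_i$, and $\bar r=D^{-1}\sum_ig_i$ is gamma distributed with mean one and shape $Da$. Equations (11) and (14) give $\ln G^*=(1-\kappa)H(a)$ and $\ln G_{\rm mod}=(1-\kappa)H(Da)$, where

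$$
H(a)=\ln\frac{a^b\,\Gamma(a-b)}{\Gamma(a)}.
$$

We show in Appendix C that $aH(a)$ is strictly decreasing. Therefore $H(a)>D\,H(Da)$, which is Eq. (16).

In this model, if a modular classifier gains 20%, then $R^*$ gains more than 44% with two detectors and more than 72% with three.

### C. Gain at fixed signal response

SORT can retain most of this improvement. We take a single-glitch background, $q=r$ and $M\to\infty$. Then $R^\uparrow=\Lambda+Y^\uparrow$, where $Y^\uparrow$ has the same distribution as $Y$ at random times but decreases with $r$.

*(i) A Gaussian feature.* Let each environment be a number $z_i$ that is standard normal at random times, and whose mean shifts to $\mu>0$ around a glitch. Take a linear classifier, $Y=-c\sum_iz_i$ with $c>0$. If $z_*$ belongs to the glitching detector, then $Y^\uparrow=-c\sqrt D\,z_*$.

For noise, both $Y$ and $Y^\uparrow$ are normal with variance $Dc^2$, and their means are $-c\mu$ and $-c\mu\sqrt D$. Whatever the shape of the background in $\Lambda$, it follows that

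$$
F_{R^\uparrow}(\tau)=F_R\big(\tau+c\mu(\sqrt D-1)\big).\tag{17}
$$

In the scaling model, Eq. (10) gives $\ln G=b(c\mu-Dc^2/2)$ and $\ln G^\uparrow=b(c\mu\sqrt D-Dc^2/2)$. The best linear classifier has $c=\mu/D$, for which

$$
G^\uparrow=G^{\,2\sqrt D-1}.\tag{18}
$$

With two detectors, a 20% gain becomes about 40%. For comparison, $G^*=G^D$.

*(ii) The calibrated TIER odds.* Let $D=2$ and $g_i=1+\epsilon h_i$, with $h_i$ uniform on $[-1,1]$. Expanding Eq. (10) gives

$$
\ln G=-b\big[{\rm Cov}(r,Y)+\tfrac12{\rm Var}\,Y\big]+O(\epsilon^3).
$$

From Eq. (7), $Y=-\epsilon S/2+O(\epsilon^2)$ with $S=h_1+h_2$. To leading order, ${\rm Var}\,Y=-{\rm Cov}(r,Y)=\epsilon^2/6$, so $\ln G_{\rm TIER}=b\epsilon^2/12$.

SORT keeps the variance, and pairs each quantile of $S$ with the same quantile of $h$ in the glitching detector. With $\Phi$ the distribution function of $S$,

$$
\mathbb E\big[S\,(2\Phi(S)-1)\big]=\frac12\int_0^2s(2-s)\Big[1-\frac{(2-s)^2}4\Big]ds=\frac7{15}.
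$$

Thus $-{\rm Cov}(r,Y^\uparrow)=7\epsilon^2/30$ and $\ln G^\uparrow=3b\epsilon^2/20$ to leading order. SORT multiplies the logarithmic gain of TIER by $9/5$, compared with $2$ for $R^*$.

In both examples the improvement comes entirely from a lower threshold, which is shared by all populations.

## V. Discussion

Result 1 applies to any pipeline and classifier, including a poorly calibrated one. It also preserves the selection function at fixed threshold. An injection set analyzed with the original statistic can therefore be reused by changing only the threshold.

The numerical gains in Section IV are properties of the stated models, and we do not claim them for O3 or O4 data. If nearly all of the background consists of glitches in every detector, then $\lambda_i\simeq1$ and there is little to gain. SORT also gives no improvement when the input statistic already orders environments correctly, as can happen with a binary flag.

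Assumption 1 is approximate if a signal extends beyond the local window or overlaps a glitch. If the true signal environments differ from $P_0$ by total variation $\zeta$ at a given $x$, the acceptance probabilities of $R$ and $R^\uparrow$ there differ by at most $2\zeta$. This is because each is within $\zeta$ of the common value in Result 1(a).

### A. Future work

The natural next step is to apply Eq. (8) to the IAS-HM triggers. The procedure of Section III B needs only stored scores, glitch probabilities and timeslides. One could also learn $q(x,e)$ directly, to capture similarities between a candidate and its neighbors. Results 1(a) and 2 would apply unchanged to a score trained on separate data.

### B. Comparison to previous literature

The conditional likelihood ratio follows from the Neyman–Pearson lemma [6], and appears in Refs. [1,2] before being approximated by Eq. (1). Likelihood ratios that marginalize over the presence of a glitch using side information were developed in Refs. [7,8]. We therefore do not claim $R^*$ as a new principle. Our contributions concerning it are Eq. (8) and the comparisons in Results 3 and 4. Equation (11) is proportional to a Rényi divergence, and the maximization of Eq. (10) is a form of its known variational representation [9].

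The proof of Result 1 combines the rearrangement inequality [10] with the reasoning behind most powerful permutation tests [11]. Here the roles of the hypotheses are reversed, since it is the signal that is exchangeable with the references. Improving a test while matching its conditional acceptance probability is also the idea behind classical complete-class theorems [12].

Rank reordering that preserves marginal distributions is used in weather forecasting [13]. In collider physics, classifiers have been transformed to decorrelate the background from a chosen variable [14], or trained to have uniform signal efficiency [15]. We are not aware of an earlier gravitational wave statistic that provably improves on a given one for all source populations at once.

## VI. Conclusions and Summary

Existing methods for using extended strain data weight a detector's environment in the same way whether or not its trigger resembles a glitch. We introduced SORT to correct this without changing the response to signals. With a safe ordering, its $VT$ is at least that of the input statistic at every FAR and for every population. With the exact ordering and many references, its background approaches the minimum for that response (Result 1).

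The ordering follows from an existing classifier through Eq. (8), and can be selected on timeslides without invalidating the FAR (Result 2). In a scaling model, the associated likelihood ratio exceeds TIER by an explicit factor (Result 3). For a single-glitch background with gamma-distributed rates, its gain is more than the $D$-th power of the best modular gain (Result 4). The size of these improvements in detector data remains to be measured.

## Appendix A: Dependence on the number of references

We prove Result 1(c). Fix $x$ and $\tau$, and set $q=r$ and $n=M+1$. Let $U_n$ be the sum of the $|A|$ smallest $r_j$. By Eq. (5), noise is accepted with probability $\mathbb E U_n/n$.

*One reference.* For $n=2$, the difference $\sum_Ar_j-U_2$ vanishes unless exactly one environment passes the threshold. In that case it equals $(r_{\rm pass}-r_{\rm fail})_+$. The two choices of passing environment cancel the factor $1/2$ in Eq. (5), which gives equality in Eq. (4).

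*Monotonicity.* Take a list of $n+1$ environments, with passing set $A$. Delete environment $l$, and let $A_l^\uparrow$ be the set that SORT accepts from the remainder. Define

$$
\omega_j=\frac1n\sum_{l\ne j}\mathbf 1\{j\in A_l^\uparrow\}.
$$

Then $0\le\omega_j\le1$ and $\sum_j\omega_j=n^{-1}\sum_l|A\setminus\{l\}|=|A|$. Among all such weights, $\sum_j\omega_jr_j$ is minimized by selecting the $|A|$ smallest values, so $\sum_j\omega_jr_j\ge U_{n+1}$. Taking expectations gives $(n+1)\,\mathbb EU_n/n\ge\mathbb EU_{n+1}$. This proves monotonicity, and hence Eq. (4) for all $M$.

*The limit.* Let $\beta=P_0(R>\tau)$, and let $Q$ be the quantile function of $r$ under $P_0$. By the Neyman–Pearson lemma, a possibly randomized rule that accepts signals with probability $\beta$ accepts noise with probability at least $\int_0^\beta Q(u)\,du$.

With $Q_n$ the empirical quantile function, $U_n/n=\int_0^{|A|/n}Q_n\,du$, and $|A|/n\to\beta$ almost surely. Also, $\int_0^1|Q_n-Q|\,du$ equals the $L^1$ distance between the empirical and true distribution functions of $r$. The expected difference between those functions at $t$ tends to zero and is bounded by $2P_0(r>t)$, which is integrable. Hence $\mathbb E\int_0^1|Q_n-Q|\,du\to0$, and $\mathbb EU_n/n\to\int_0^\beta Q\,du$.

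Finally, $\mathbb EU_n/n\le\mathbb E[r\,\mathbf 1\{R>\tau\}]$, which is integrable over $\nu$. Dominated convergence completes the proof.

## Appendix B: Strict improvement over TIER

Fix $x$, and consider the part of the surface $\sum_i\ln w_i=\tau-\Lambda(x)$ that lies inside the box. Suppose that $r$ is larger at one point of it than at another. By continuity, there is an open set of accepted environments near the first point whose rates exceed those in an open set of rejected environments near the second. The integrand of Eq. (4) is then positive.

The integrand can therefore vanish only if $r$ is constant on the surface. In that case the derivatives

$$
\frac{\partial\ln r}{\partial\ln w_i}=-\frac{\lambda_i}{\lambda_i+(1-\lambda_i)w_i}
$$

are equal for all $i$ at each point of it. If one $\lambda_i$ is zero, they all are. Otherwise $u_iw_i$ is independent of $i$, where $u_i=(1-\lambda_i)/\lambda_i$. Moving along the surface by $(w_1,w_2)\to(tw_1,w_2/t)$ gives $u_1w_1t=u_2w_2/t$ for all $t$ near one. This forces $u_1=u_2=0$, so every $u_i$ vanishes and every $\lambda_i$ equals one.

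## Appendix C: Monotonicity for gamma-distributed rates

In terms of the digamma function $\psi$, we have $H(a)=\int_0^b[\ln a-\psi(a-t)]\,dt$. The standard representations

$$
\psi(z)=\int_0^\infty\Big(\frac{e^{-y}}y-\frac{e^{-zy}}{1-e^{-y}}\Big)dy,\qquad\ln a=\int_0^\infty\frac{e^{-y}-e^{-ay}}y\,dy
$$

give $\ln a-\psi(a-t)=\int_0^\infty e^{-ay}K_t(y)\,dy$ for $0\le t<a$, where

$$
K_t(y)=\frac{e^{ty}-1}y\cdot\frac y{1-e^{-y}}+\Big(\frac1{1-e^{-y}}-\frac1y\Big).
$$

The first term is a product of nonnegative, nondecreasing functions of $y$. The second has derivative $y^{-2}-[2\sinh(y/2)]^{-2}>0$. Thus $K_t$ is strictly increasing. Substituting $v=ay$, we obtain

$$
aH(a)=\int_0^bdt\int_0^\infty e^{-v}K_t(v/a)\,dv,
$$

which is strictly decreasing in $a$. The corresponding monotonicity at $t=0$ is known [16].
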